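\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\aGB}{\alpha_{\mathrm{GB}}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\sV}{\mathsf V}
\title{\bfseries Rigidity of Time-Dependent Warping in Periodic Five-Dimensional Gauss--Bonnet Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the future-complete cosmologies of five-dimensional Einstein--Gauss--Bonnet gravity with a canonical scalar, flat three-space and a smooth circle of fixed length. The potential is arbitrary, and the warp factor may depend on both time and the fifth coordinate. For positive coupling, the only such solutions are flat space and one explicit, unwarped, decelerating universe, which requires one explicit potential. A recent no-go theorem excluded power laws under the assumption of a static warp factor and left time-dependent warping open. Our proof combines a positive sum rule with a Burgers-type equation for the ratio of the scalar's derivatives, whose characteristics must meet unless the warping vanishes. Three further results hold on any time interval. For nonnegative coupling, the null energy condition forbids a bounce on every slice. In Einstein gravity, every periodic solution is unwarped. For static warping and either sign of the coupling, a warped solution has constant Hubble rate. An exact periodic de Sitter wall shows that the classification fails for negative coupling.
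\end{abstract}
\noindent\textbf{Keywords:} Einstein--Gauss--Bonnet gravity; thick branes; compact extra dimension; time-dependent warp factor; sum rules; rigidity; cosmological bounce.

\section{Introduction}
A compact extra dimension can forbid solutions that the local equations allow. The standard example is the sum rule of Gibbons, Kallosh, and Linde~\cite{GKL}, which excludes smooth, static, periodic flat domain walls in five-dimensional Einstein--scalar gravity. Leblond, Myers, and Winters~\cite{LMW} generalized the method, and Dias, Hoff da Silva, and da Rocha~\cite{Dias} studied it with a weak Gauss--Bonnet term.

Time dependence is a natural way to try to avoid the obstruction. Ahmed, Grzadkowski, and Wudka~\cite{AGW} found exact time-dependent warped solutions with a noncompact fifth direction. Abe and collaborators~\cite{Abe} evolved winding walls numerically on a circle whose size changes. In Einstein gravity, averaged energy conditions restrict accelerated expansion~\cite{Wesley,SW}. Necessary integral conditions for time-dependent warping have also been derived in Palatini and metric-affine theories~\cite{SilvaPalatini}.

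The closest work is that of Tavares da Silva~\cite{Silva}, whose model and component equations we use. Its main theorem states that, for positive coupling, a periodic \emph{time-independent} warp factor admits no scale factor $a\propto t^p$ with $p>0$. For time-dependent warping it gives a sum rule and a definition of a bounce, but leaves existence undecided.

We obtain three extensions. (i) For positive coupling we determine all future-complete solutions, with no assumption on the warp factor, the expansion law or the potential. This is our main result, Theorem~\ref{thm:main}; in Einstein gravity, completeness is not needed (Theorem~\ref{thm:einstein}). (ii) We exclude bounces on every slice (Theorem~\ref{thm:bounce}). (iii) We extend the static-warp theorem to all non-exponential scale factors and both signs of the coupling (Theorem~\ref{thm:static}).

\section{The five-dimensional model}
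The theory is defined by
\begin{equation}
S=\int\dd^5x\sqrt{-g}\left\{\frac{R-2\Lambda_5+\aGB(R^2-4R_{AB}R^{AB}+R_{ABCD}R^{ABCD})}{2\kappa_5^2}-\frac12(\nabla\phi)^2-V(\phi)\right\},
\end{equation}
with $V$ smooth. We abbreviate $\lambda=4\aGB$, $\varphi=\kappa_5\phi$ and $U(\varphi)=\kappa_5^2V+\Lambda_5$. The fields are
\begin{equation}
\dd s^2=e^{2A(t,y)}\left[-\dd t^2+a^2(t)\,\delta_{ij}\dd x^i\dd x^j\right]+\dd y^2,\qquad \varphi=\varphi(t,y).
\label{eq:metric}
\end{equation}
A \emph{solution} is a smooth solution of all the field equations, for $t$ in an open interval, with $A$ and the real scalar $\varphi$ periodic in $y$ with period $L$. Dots and primes denote $\partial_t$ and $\partial_y$, $H=\dot a/a$, and $\oint$ is the integral over one period. A \emph{slice} is a hypersurface of constant $y$.

By redefining $t$ and $a$ we arrange that $A(t,0)=0$, so that $t$ is proper time on the slice $y=0$. A solution is \emph{unwarped} if $A\equiv0$ in this gauge. It is \emph{trivial} if also $a$ and $\varphi$ are constant. It is \emph{future-complete} if comoving observers on some slice have infinite future proper time. We then take that slice to be $y=0$, so that $t$ extends to $+\infty$.

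\section{Field equations and differential identities}
\subsection{Curvature variables}
Put $n=e^A$ and $D=n^{-1}\partial_t$. Each slice has scale factor $b=an$. Define
\begin{gather}
h=D\ln b,\qquad u=A',\qquad P=D\varphi,\qquad Q=\varphi',\\
\rho=-Dh,\qquad \sigma=-u'-h^2,\qquad m=-Du.
\end{gather}
Thus $h$ is the physical Hubble rate of the slice. The sectional curvatures are $q=h^2-u^2$, $r=q-\rho$ and $s=q+\sigma$. The $00$, $ii$, $yy$ and $0y$ equations are~\cite{Silva}
\begin{align}
3(q+s)+3\lambda qs&=U+\tfrac12(P^2+Q^2),\label{eq:00}\\
2r+q+3s+\lambda(qs+2rs+2m^2)&=U-\tfrac12(P^2-Q^2),\\
3(r+q)+3\lambda rq&=U-\tfrac12(P^2+Q^2),\\
3(1+\lambda q)m&=PQ.
\end{align}
Introduce
\begin{equation}
F=1+\lambda q,\qquad G=1+\lambda s=F+\lambda\sigma=1-\lambda n''/n.
\end{equation}
The gravitational equations are then equivalent to Eq.~\eqref{eq:00} together with
\begin{align}
P^2&=2\rho G-2\lambda m^2,\label{eq:E1}\\
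PQ&=3Fm,\label{eq:E2}\\
P^2+Q^2&=3F(\rho+\sigma).\label{eq:E3}
\end{align}
The scalar obeys
\begin{equation}
Q'+4uQ-DP-3hP=U_\varphi.\label{eq:wave}
\end{equation}

\subsection{Integrability conditions}
Every function satisfies
\begin{equation}
(Df)'=D(f')-uDf.\label{eq:comm}
\end{equation}
Taking $f=\ln b$, $\varphi$, $h$ and $u$ in turn gives
\begin{align}
h'&=-m-uh,& DQ&=P'+uP,\label{eq:K0}\\
Dm&=\rho'+2u\rho+hm,& D\sigma&=m'+um+2h\rho.\label{eq:K1}
\end{align}
Consequently,
\begin{equation}
DF=2\lambda(um-h\rho),\qquad F'=2\lambda(u\sigma-hm),\qquad DG=\lambda(m'+3um).\label{eq:K2}
\end{equation}
Periodicity also gives, for either sign of $\lambda$,
\begin{equation}
\oint nG=\oint n>0.\label{eq:nG}
\end{equation}

\section{Static-warp cosmologies: arbitrary expansion and either sign of the coupling}
Suppose that $A\equiv0$ and $\varphi=\varphi(t)$. Then Eqs.~\eqref{eq:E1} and \eqref{eq:E3} reduce to $\dot\varphi^2=-2\dot H$ and
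\begin{equation}
(1+3\lambda H^2)\dot H=-3H^2(1+\lambda H^2).\label{eq:ODE}
\end{equation}

\begin{theorem}[Static warping]\label{thm:static}
Let $\aGB\neq0$ and $A=A(y)$. If $H$ is not constant, the solution is unwarped and obeys Eq.~\eqref{eq:ODE} wherever $\dot H\ne0$. In particular, $a\propto t^p$ with $p\neq0$ is impossible on any interval.
\end{theorem}
\begin{proof}
Here $m=0$, so $\dot\varphi^2=-2\dot H\,G(y)$ and $\dot\varphi\varphi'=0$. Work on an interval where $\dot H\ne0$. On the open set where $G\neq0$ we have $\dot\varphi\ne0$. Hence $\varphi'=0$ there, and therefore $G'=0$. A continuous function on the circle that is locally constant away from its zeros is constant, and Eq.~\eqref{eq:nG} gives $G\equiv1$. Thus $n''=0$, so $n$ is constant and Eq.~\eqref{eq:ODE} holds. For $H=p/t$ it reads $t^2+3\lambda p^2=3p(t^2+\lambda p^2)$, which requires both $p=1/3$ and $p=1$.
\end{proof}

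\subsection{A periodic de Sitter wall at negative coupling}\label{sec:example}
Warped solutions with constant $H$ exist for every $\lambda<0$. In this example we do not impose $A(t,0)=0$. Choose $0<\delta<1$ and $k>0$ with $|\lambda|\delta k^2>(1+\delta)^2$, and set
\begin{equation}
n=1+\delta\cos ky,\qquad a=e^{Ht},\qquad H^2=\delta(1+\delta)k^2,\qquad L=4\pi/k.
\end{equation}
Then $\rho=m=0$, and
\begin{equation}
\sigma=-\frac{2\delta k^2\sin^2(ky/2)}{n^2},\qquad F=1-|\lambda|\frac{H^2-n'^2}{n^2}\le1-\frac{|\lambda|\delta k^2}{(1+\delta)^2}<0.
\end{equation}
Equations \eqref{eq:E1}--\eqref{eq:E3} are solved by a static scalar with $\varphi'=k\sin(ky/2)\sqrt{6\delta|F|}/n$. The quantities $n$, $q$, $s$ and $Q^2$ are smooth functions of $\xi=\cos(ky/2)$. So is $\varphi$, because $\dd\varphi/\dd\xi=-2\sqrt{6\delta|F|}/n$. Thus $\varphi$ is periodic. Since this derivative never vanishes, Eq.~\eqref{eq:00} defines a smooth, single-valued $U(\varphi)$. Equation \eqref{eq:wave} follows from the Bianchi identity where $\varphi'\neq0$, and elsewhere by continuity.

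\section{Time-dependent warping and the absence of bounces}
From now on $\lambda\ge0$. The condition $F>0$ defines the general-relativistic branch, on which the null energy condition implies radial null convergence~\cite{NM}. Periodicity forces the whole spacetime onto this branch.

\begin{theorem}[No bounce on any slice]\label{thm:bounce}
Let $\aGB\ge0$. Let the periodic metric \eqref{eq:metric} be sourced by the scalar, or by any matter obeying the null energy condition. Then, everywhere,
\begin{equation}
1-\lambda u^2\ge\frac{\min_y n^2}{n^2},\qquad F>0,\qquad G\ge0,\qquad \rho\ge0.
\end{equation}
The physical Hubble rate is therefore nonincreasing on every slice, and no slice passes from contraction to expansion.
\end{theorem}
\begin{proof}
The right-hand sides of Eqs.~\eqref{eq:E1} and \eqref{eq:E3} are $\kappa_5^2(T_{\hat0\hat0}+T_{\hat\imath\hat\imath})$ and $\kappa_5^2(T_{\hat0\hat0}+T_{\hat y\hat y})$. Both are nonnegative, so $\rho G\ge0$ and $F(\rho+\sigma)\ge0$. For $\lambda=0$ we have $F=G=1$, and the claim follows.

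Let $\lambda>0$. Wherever $F>0$,
\begin{equation}
G+\lambda\rho=F+\lambda(\rho+\sigma)\ge F>0.\label{eq:sum}
\end{equation}
The numbers $G$ and $\lambda\rho$ have positive sum and nonnegative product, so both are nonnegative there.

Now fix $t$ and put $B=n^2(1-\lambda u^2)$. Then
\begin{equation}
B\le n^2F,\qquad B'=2n^2uG.
\end{equation}
Consider a maximal interval on which $u>0$. At its left end $u=0$, so $B\ge\min n^2$. As long as $B>0$ we have $F>0$, hence $G\ge0$ and $B'\ge0$. Therefore $B\ge\min n^2$ on the whole interval. Where $u<0$, argue in the same way from the right end. Where $u=0$ the bound is immediate. Thus $F>0$ everywhere, and the other inequalities follow.
\end{proof}

For $\lambda>0$ the theorem gives time-independent bounds:
\begin{equation}
|u|<\lambda^{-1/2},\qquad M^{-1}\le n\le M,\qquad F\ge M^{-2},\qquad M\equiv e^{L/(2\sqrt\lambda)}.\label{eq:bounds}
\end{equation}
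Future completeness is thus independent of the slice. It is implied by future timelike geodesic completeness, since a timelike curve has length at most $M\Delta t$.

\section{A positive sum rule and a transport equation}
\subsection{The sum rule and late-time decay}
For the scalar source define
\begin{equation}
\pi_0=\frac{P^2}{3F},\qquad \pi_1=\frac{Q^2}{3F},\qquad \zeta=\rho-\pi_0,\qquad \cE(t)=\oint\rho.
\end{equation}
Equations \eqref{eq:E2} and \eqref{eq:E3} give $m^2=\pi_0\pi_1$ and $\sigma=\pi_1-\zeta$. Inserting these in Eq.~\eqref{eq:E1} and in the definition of $\sigma$, we find
\begin{equation}
\pi_0(F+2\lambda\zeta)=2\zeta G,\qquad G=F+\lambda(\pi_1-\zeta),\qquad u'=\zeta-h^2-\pi_1.\label{eq:conic}
\end{equation}

\begin{lemma}\label{lem:sum}
For $\lambda\ge0$ we have $0\le\zeta\le\rho$ everywhere, and
\begin{equation}
\oint\left(h^2+\pi_1\right)=\oint\zeta\le\cE,\qquad \max_y|u|\le2\cE,\qquad \oint|m|\le\tfrac12\cE.\label{eq:sumrule}
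\end{equation}
\end{lemma}
\begin{proof}
If $\zeta<0$, then $G>0$, and the first relation in \eqref{eq:conic} forces $F+2\lambda\zeta<0$. At fixed time, the closed set $\{\zeta\ge0\}$ is therefore also open. By the last relation it contains a minimum of $A$, so it is the whole circle. Integrating the last relation gives the sum rule. Finally, $\max|u|\le\oint|u'|\le2\oint\zeta$, and $2\oint|m|\le\oint(\pi_0+\pi_1)\le\oint(\pi_0+\zeta)$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $\lambda>0$ and let the solution be future-complete. Then $\int^\infty\cE\,\dd t<\infty$, $h\ge0$ everywhere, and $\bar h(t)\equiv\max_yh$ decreases to zero. Moreover, if $|m|\le\sV\rho$ for $t\ge t_*$, with $\sV$ constant, then $|u|\le\sV h$ for $t\ge t_*$.
\end{lemma}
\begin{proof}
Put $I=\oint h$. By Eqs.~\eqref{eq:bounds} and \eqref{eq:sumrule},
\begin{equation}
\dot I=-\oint n\rho\le-\frac{\cE}{M}\le-\frac{I^2}{ML}.
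\end{equation}
A negative value of $I$ would lead to blow-up in finite time. Hence $I\ge0$, and $\cE$ is integrable.

Choose $t_j\to\infty$ with $\cE(t_j)\to0$. At time $t_j$ some point has $h^2\le\cE/L$. Since $(nh)'=-nm$, Eq.~\eqref{eq:sumrule} gives $\max|h|\to0$ and $\max|u|\to0$ along the sequence. As $h$ is nonincreasing in $t$, it is nonnegative and tends to zero uniformly. For the last claim, integrate $|\dot u|=n|m|\le-\sV\dot h$ from $t$ to $t_j$ and let $j\to\infty$.
\end{proof}

\subsection{The ratio of the scalar derivatives}
We shall study
\begin{equation}
v=Q/P.
\end{equation}
The next lemma, proved in Appendix~\ref{app:zeros}, shows that $v$ is globally defined. The derivatives of the scalar need not be assumed nonzero, nor its gradient timelike.

\begin{lemma}\label{lem:zeros}
Suppose that $\lambda=0$, or that $\lambda>0$ and the solution is future-complete. Then either the solution is trivial or $P$ vanishes nowhere.
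\end{lemma}

In the second case $v$ is smooth and $m=\pi_0v$. Also, $v$ has a zero at every time, namely at an extremum of $\varphi$. Put $z=\lambda\zeta/F$ and $\omega=z(1-v^2)$. Appendix~\ref{app:transport} proves the following exact equation.

\begin{lemma}\label{lem:transport}
Let $\lambda>0$. Wherever $P\neq0$ and $|v|\le1$,
\begin{equation}
\boxed{\cC v=(h-\theta uv-gh)\,v+gu,\qquad \cC\equiv D-\theta v\,\partial_y,}\label{eq:burgers}
\end{equation}
where
\begin{equation}
\theta=\frac{1+2z\omega}{2(1+\omega+z\omega)}\in\left[\tfrac14,\tfrac12\right],\qquad
g=\frac{z-\omega+3z\omega}{1+\omega+z\omega}\in[0,2\lambda M^2\rho].
\end{equation}
\end{lemma}

Equation \eqref{eq:burgers} is of Burgers type, and it does not contain the potential. We use the classical mechanism by which smooth periodic solutions of such equations break down, the meeting of characteristics (see Lax~\cite{Lax}). The sum rule controls the source terms.

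\section{Time-dependent warping: the rigidity theorem}
\begin{theorem}[Classification of future-complete solutions]\label{thm:main}
Let $\aGB>0$, with $V$ and $\Lambda_5$ arbitrary. Every future-complete solution is unwarped and has $\varphi'=0$. Either it is trivial, or it is given in terms of the parameter $H>0$ by
\begin{gather}
t-t_0=\frac1{3H}+\frac{2\sqrt\lambda}{3}\arctan\frac1{\sqrt\lambda H},\qquad a^3=\frac{a_0^3}{H(1+\lambda H^2)},\label{eq:sol1}\\
\varphi=\varphi_0\pm\int^H\sqrt{\frac{2(1+3\lambda H^2)}{3(1+\lambda H^2)}}\,\frac{\dd H}{H},\qquad U=\frac{6\lambda H^4}{1+3\lambda H^2}.\label{eq:sol2}
\end{gather}
Conversely, these formulas define a future-complete solution.
\end{theorem}
\begin{proof}
Assume that the solution is not trivial, so that $v$ is smooth by Lemma~\ref{lem:zeros}.

\emph{Step 1: the source terms are small.} Fix a late time $t_*$. By a \emph{characteristic} we mean an integral curve of $\cC$ lying in the region $t\ge t_*$, $|v|\le1$. Along it, $\dd y/\dd t=-n\theta v$ and $\cC=\dd/\dd\tau$, where $\dd\tau=n\,\dd t$. Equation \eqref{eq:K0} and the bound $\pi_0\le\rho$ give
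\begin{equation}
\cC h=-\rho+\theta v^2\pi_0+\theta uvh\le-\tfrac12\rho+\tfrac12|u|h.
\end{equation}
Thus, on every characteristic,
\begin{equation}
\int|u|\,\dd\tau\le2M\int_{t_*}^\infty\cE\,\dd t,\qquad
\int\rho\,\dd\tau\le\bar h(t_*)\left(2+\int|u|\,\dd\tau\right).
\end{equation}
By Lemma~\ref{lem:decay}, both bounds tend to zero as $t_*\to\infty$, uniformly over characteristics. The same is then true of $\int g\,\dd\tau$.

Define
\begin{equation}
\sV=\min\Bigl\{\tfrac14,\ \sup_{t\ge t_*,\,y}|v|\Bigr\}.
\end{equation}
If $\sV<\frac14$, Lemma~\ref{lem:decay} gives $|u|\le\bar h(t_*)\sV$ for $t\ge t_*$. If $\sV=\frac14$, Eq.~\eqref{eq:bounds} gives $|u|\le4\lambda^{-1/2}\sV$. Put $\varepsilon=1/(32M^2)$ and $\beta=\theta uv+gh$. We can therefore fix $t_*$ so large that, on every characteristic,
\begin{equation}
\int|\beta|\,\dd\tau\le\varepsilon,\qquad \int|gu|\,\dd\tau\le\varepsilon\sV,\qquad 128M^2L\,\bar h(t_*)\le\tfrac12.\label{eq:small}
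\end{equation}
The solution of Eq.~\eqref{eq:burgers} along a characteristic is
\begin{equation}
v(\tau)=W(\tau)\left[v(\tau_1)+\int_{\tau_1}^\tau\frac{gu}{W}\,\dd\tau'\right],\qquad W(\tau)=\exp\int_{\tau_1}^\tau(h-\beta)\,\dd\tau'.\label{eq:duhamel}
\end{equation}
Because $h\ge0$, we have $W\ge e^{-\varepsilon}$ for $\tau\ge\tau_1$.

\emph{Step 2: two characteristics meet.} Suppose that $\sV>0$. Since $v$ has a zero at every time, there is a point with $t=t_1\ge t_*$ and $|v|=\sV/2$. Let $\Delta=32ML/\sV$.

Follow the characteristic $\gamma_1$ forward from this point. By Eq.~\eqref{eq:duhamel}, $v$ keeps its sign and
\begin{equation}
|v|\ge e^{-\varepsilon}\left(\tfrac12-\varepsilon e^\varepsilon\right)\sV\ge\tfrac14\sV\qquad\text{on }\gamma_1.\label{eq:fast}
\end{equation}
The curve stays in $|v|<1$ until $t_1+\Delta$. This is automatic if $\sV<\frac14$. If $\sV=\frac14$, the last condition in \eqref{eq:small} gives $\int h\,\dd\tau\le\frac12$, and so $|v|\le e^{1/2+\varepsilon}\sV<\frac12$.

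Next follow the characteristic $\gamma_2$ backward from a zero of $v$ at time $t_1+\Delta$. Apply Eq.~\eqref{eq:duhamel} with its upper end at that zero and its lower end at any earlier point of the curve. This gives
\begin{equation}
|v|\le\varepsilon e^\varepsilon\sV\le2\varepsilon\sV\qquad\text{on }\gamma_2.\label{eq:slow}
\end{equation}
In particular, $\gamma_2$ extends back to $t_1$.

The curve $\gamma_1$ moves in a fixed direction with $|\dd y/\dd t|\ge\sV/(16M)$. On $\gamma_2$ we have $|\dd y/\dd t|\le M\varepsilon\sV=\sV/(32M)$. Their relative displacement during the time $\Delta$ is at least $L$, so they meet on the circle. At the meeting point, \eqref{eq:fast} contradicts \eqref{eq:slow}. Hence $\sV=0$, and $v=u=0$ for $t\ge t_*$.

\emph{Step 3: earlier times.} Suppose that $v=u=0$ on the circle at some time. Then $|v|<1$ at nearby times. Along the integral curves of $\cC$, Eq.~\eqref{eq:burgers} and $\cC u=-(\pi_0+\theta u')v$ form a homogeneous linear system for $(v,u)$. So $v=u=0$ at nearby times as well. The set of such times is nonempty, open and closed, and is therefore the whole time interval.

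\emph{Step 4: integration.} We now have $A=0$ and $\varphi=\varphi(t)$, so Eq.~\eqref{eq:ODE} holds and $\dot\varphi^2=-2\dot H$. Since $P\ne0$ and $h\ge0$, we have $H>0$. Equation \eqref{eq:00} gives $U=3H^2+\dot H$. Integration yields Eqs.~\eqref{eq:sol1}--\eqref{eq:sol2}.

Conversely, $\varphi$ is a strictly monotone function of $H$, so Eq.~\eqref{eq:sol2} defines a smooth potential. The gravitational equations hold by construction. Differentiating $\frac12\dot\varphi^2+U=3H^2$ gives the scalar equation, and $t\to\infty$ as $H\to0$.
\end{proof}

\begin{corollary}\label{cor}
Let $\aGB>0$, and allow the warp factor to depend on time.
\begin{enumerate}
\item[(a)] No slice has $b\propto\tau^p$ with $p\ne0$, or $b\propto e^{H_0\tau}$ with $H_0\neq0$, for all large proper times $\tau$.
\item[(b)] A nontrivial future-complete solution exists only if $U$ coincides on a half-line with the potential \eqref{eq:sol2}, for some $\varphi_0$ and choice of sign.
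\item[(c)] A warped solution has finite proper lifetime, to the past and to the future, on every slice.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a) the solution would be future-complete and nontrivial, so it would obey Eq.~\eqref{eq:ODE} with $H>0$. That equation admits neither law. Part (b) holds because $|\varphi|\to\infty$ as $H\to0$. Part (c) follows from the theorem and its time reverse.
\end{proof}

\subsection{The Einstein limit}
At zero coupling, no assumption on the lifetime is needed.

\begin{theorem}[Rigidity in Einstein gravity]\label{thm:einstein}
Let $\aGB=0$. Every solution, on any time interval, is unwarped. Either it is trivial, or $a\propto|t-t_0|^{1/3}$, $\varphi=\varphi_0\pm\sqrt{2/3}\,\ln|t-t_0|$ and $U=0$ on the range of $\varphi$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:zeros} we may assume that $P\ne0$. Here $\rho=P^2/2$, $m=P^2v/3$ and $\zeta=P^2/6$. Put $c=h+\frac12(v'-uv)$. Equations \eqref{eq:T1}--\eqref{eq:T3} of Appendix~\ref{app:transport}, with $z=0$, become
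\begin{equation}
Dv=cv,\qquad D\ln|P|=-2c-h,\qquad (\ln|P|)'=-(c+h)v-u.\label{eq:ein}
\end{equation}
Applying Eq.~\eqref{eq:comm} to $v$ and to $\ln|P|$ gives
\begin{align}
2Dc-vc'&=2c^2-2hc+ucv-P^2+\tfrac13P^2v^2,\\
vDc-2c'&=\tfrac12P^2v-(c+h)cv+2uc.
\end{align}
Where $v^2<4$ these can be solved:
\begin{equation}
c'=v\Gamma-uc,\qquad Dc=c^2-hc-\tfrac12P^2+\tfrac12v^2\left(\Gamma+\tfrac13P^2\right),\qquad
\Gamma=\frac{4c^2-2P^2+\frac13P^2v^2}{4-v^2}.\label{eq:c}
\end{equation}
Now apply Eq.~\eqref{eq:comm} to $c$. The terms without a factor of $v$ cancel, leaving
\begin{equation}
v\left[(c-h)\left(3\Gamma+\tfrac23P^2\right)+P^2(c+h)-D\Gamma\right]=O(v^2).
\end{equation}
Up to $O(v^2)$ we have $\Gamma=c^2-\frac12P^2$ and $D\Gamma=2c^2(c-h)+P^2(c+h)$. Therefore
\begin{equation}
v\,(c-h)\left(c^2-\tfrac56P^2\right)=O(v^2).\label{eq:obstruction}
\end{equation}

A zero of $v$ stays at fixed $y$, because $Dv=cv$. Suppose that $c\neq h$ at such a zero. Then $v'\ne0$ there for an interval of time, and Eq.~\eqref{eq:obstruction} gives $c^2=\frac56P^2$ on that interval. Differentiating this with Eqs.~\eqref{eq:ein} and \eqref{eq:c} gives $c^2=\frac16P^2$, a contradiction. So $c=h$ at every zero of $v$.

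Near a zero, the pair $(v,c-h)$ solves the homogeneous linear system
\begin{equation}
v'=2(c-h)+uv,\qquad (c-h)'=\left(\Gamma+\tfrac13P^2\right)v-u(c-h).
\end{equation}
The zero set of $v$ on each circle is thus open, closed and nonempty, so $v\equiv0$. Then $m=0$, $A=A(y)$ and $\varphi=\varphi(t)$. By Eq.~\eqref{eq:conic}, $A''=e^{-2A}(\dot\varphi^2/6-H^2)$, which has one sign around the circle. Hence $A=0$. Equations \eqref{eq:ODE} and \eqref{eq:00} give the stated solution.
\end{proof}

\section{Comparison with earlier consistency conditions}
The no-go theorem of Ref.~\cite{Silva} is the case $\aGB>0$, $p>0$ of the last assertion of Theorem~\ref{thm:static}. Its proof compares powers of $t$ at a maximum of $A(y)$, and so depends on both the static profile and the power law. Theorem~\ref{thm:main} assumes neither. Theorem~\ref{thm:bounce} answers the bounce question of that paper negatively for $\aGB\ge0$. The dynamical sum rule of Ref.~\cite{Silva} contains terms of indefinite sign. In Eq.~\eqref{eq:sumrule} every term is nonnegative, because we first show that $F>0$ and $\zeta\ge0$.

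Averaging over the compact space, as in Lemma~\ref{lem:decay}, follows the ideas of Refs.~\cite{GKL,Wesley,SW}. The last two works treat general matter in Einstein gravity and constrain acceleration. For a single scalar, the transport equation gives enough additional information to determine the solution. Theorem~\ref{thm:einstein} extends the smooth-wall obstruction of Ref.~\cite{GKL} to arbitrary time dependence within the class \eqref{eq:metric}.

Periodicity cannot be dropped. The spatially flat ``twisted'' solution of Ref.~\cite{AGW} has $b^2$ linear in conformal time and in $y$. It satisfies Eq.~\eqref{eq:ein} with $c=h$, but its $v$ has no zero. The walls of Ref.~\cite{Abe} have a circle-valued scalar and a varying radius, and so lie outside our hypotheses. The example of Section~\ref{sec:example} shows that Theorem~\ref{thm:main} is false for every negative coupling.

\section{Discussion and conclusions}
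For nonnegative Gauss--Bonnet coupling, time dependence does not allow one canonical scalar to support a lasting warped geometry of the form \eqref{eq:metric}. For $\aGB>0$, the only nontrivial future-complete solution is homogeneous along the circle. It decelerates, with $\ddot a/a=-2H^2/(1+3\lambda H^2)$. It behaves as $a\propto t-t_0$ near its initial singularity and as $a\propto t^{1/3}$ at late times. Its potential decays as $e^{-2\sqrt6|\varphi|}$. The solution itself is elementary, and the content of Theorem~\ref{thm:main} is its uniqueness.

One case is not settled here. For $\aGB>0$ we have not decided whether time-dependent warping can occur in a solution whose lifetime is finite in both directions. By Theorem~\ref{thm:bounce}, such a solution could not bounce. Curved three-spaces, a varying radius and thin branes are outside our setting. Theorem~\ref{thm:bounce} covers several canonical scalars, but the rigidity theorems use the fact that there is only one.

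\section*{Statements and declarations}
\textbf{Data and code availability:} All results are derived analytically. No data, numerical work or computer algebra were used.

\appendix
\section{Zeros of the scalar velocity: proof of Lemma~\ref{lem:zeros}}\label{app:zeros}
Write Eq.~\eqref{eq:E1} as
\begin{equation}
2\rho G=P^2\left(1+\frac{2\lambda Q^2}{9F^2}\right).\label{eq:product}
\end{equation}
By Eq.~\eqref{eq:sum}, exactly one of $\rho$ and $G$ vanishes at a zero of $P$. Call the zero \emph{type I} if $\rho=0$ and \emph{type II} if $G=0$. Type II requires $\lambda>0$. Near the zero, the vanishing factor is $P^2$ times a smooth function.

We claim that $P$ vanishes near any of its zeros, on the circle of constant time through that zero. Below, $O(\cdot)$ refers to a small spacetime neighborhood of the zero.

\subsection{Zeros at which $Q\neq0$}
For type I, the quantities $\rho$, $D\rho$, $m$ and $DF$ are all $O(P)$. Equations \eqref{eq:E2}, \eqref{eq:E3} and \eqref{eq:K0} then give
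\begin{equation}
D\sigma=\frac{2QP'}{3F}+O(P),\qquad m'=\frac{QP'}{3F}+O(P).
\end{equation}
The second identity in \eqref{eq:K1} yields $P'=O(P)$. For type II we have $DG=O(P)$. Equation \eqref{eq:K2} gives $m'=O(P)$, and again $P'=O(P)$. In both cases Gronwall's inequality proves the claim.

\subsection{Zeros at which $Q=0$}
Put $w=|P|+|Q|$ and $\Sigma=\rho+\sigma=(P^2+Q^2)/(3F)$. Let $f=\rho$ for type I and $f=G/\lambda$ for type II. Since $G+\lambda\rho=F+\lambda\Sigma$, the nonvanishing one of $G$ and $\lambda\rho$ equals $F$ plus a quadratic form in $(P,Q)$ with smooth coefficients. Equations \eqref{eq:product} and \eqref{eq:E2} therefore give
\begin{equation}
\dd f=\frac{P\,\dd P}{F}+O(|P|w),\qquad \dd m=\frac{Q\,\dd P+P\,\dd Q}{3F}+O(|P|w).
\end{equation}
For type I, insert these in \eqref{eq:K1}, using $\sigma=\Sigma-f$, $DF=O(P)$ and $DQ=P'+uP$. The result is
\begin{equation}
Q\,DP-2PP'=O(w^2),\qquad QP'-PQ'-P\,DP=O(|P|w).\label{eq:typeI}
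\end{equation}
For type II, we have $\rho=\Sigma+F/\lambda-f$. The formula for $F'$ turns the first identity in \eqref{eq:K1} into $Dm=\Sigma'-f'+2u\Sigma-hm$. Together with $Df=m'+3um$, this gives
\begin{equation}
Q\,DP+2PP'-2QQ'=O(w^2),\qquad QP'+PQ'-3P\,DP=O(w^2).\label{eq:typeII}
\end{equation}

\emph{Case 1: $U_\varphi=0$ at the zero.} Put $\nu=w+|U_\varphi|$. Equation \eqref{eq:wave} gives $DP=Q'+O(\nu)$, and both \eqref{eq:typeI} and \eqref{eq:typeII} reduce to
\begin{equation}
2PP'-QQ'=O(\nu^2),\qquad QP'-2PQ'=O(\nu^2).
\end{equation}
It follows that $(2P^2-Q^2)'=O(\nu^2)$, and that $(4P^2-Q^2)P'$ and $(4P^2-Q^2)Q'$ are $O(\nu^3)$. The function
\begin{equation}
\mathcal N=(2P^2-Q^2)^2+(4P^2-Q^2)^2+U_\varphi^4
\end{equation}
is bounded above and below by positive multiples of $\nu^4$. Hence $\mathcal N'=O(\mathcal N)$, and $\mathcal N$ vanishes nearby on the circle.

In the remaining cases, let $(d_0,d_1,d_2)$ be the values of $(DP,P',Q')$ at the zero. There $DQ=d_1$ and $d_2-d_0=U_\varphi\ne0$. The left-hand sides of \eqref{eq:typeI} or \eqref{eq:typeII} vanish to second order, so their first derivatives are zero at the point.

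\emph{Case 2: $U_\varphi\ne0$, type I.} Differentiating \eqref{eq:typeI} gives
\begin{equation}
d_0d_1=0,\qquad d_0d_2=2d_1^2,\qquad d_1^2=d_0(d_0+d_2).
\end{equation}
So $d_0=d_1=0$ and $d_2\ne0$. On the circle, $Q$ has a simple zero, $P/Q$ is smooth and vanishes there, and both $DP$ and $w$ are $O(Q)$. The second relation in \eqref{eq:typeI} becomes $Q^2(P/Q)'=O(PQ)$. Thus $(P/Q)'=O(P/Q)$, which proves the claim.

\emph{Case 3: $U_\varphi\ne0$, type II.} We show that this case does not occur. Differentiating \eqref{eq:typeII} gives
\begin{equation}
d_1(3d_0-2d_2)=0,\qquad d_0d_2+2d_1^2=2d_2^2,\qquad d_1^2+d_0d_2=3d_0^2.
\end{equation}
If $d_1=0$, these force $d_0=d_2=0$, which is excluded. Hence $d_1^2=\frac23d_2^2\ne0$.

The set $Q=0$ is then locally a smooth curve $y(t)$. On it, the first relation in \eqref{eq:typeII} reads $PP'=O(P^2)$. Since $P'\neq0$, we get $P=0$ along the curve near the point. So $\varphi$ is constant on the curve, every point of the curve belongs to Case 3, and $|\dd y/\dd t|=n\sqrt{2/3}\le M$.

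The curve continues to $t=\infty$. Indeed, at a finite endpoint we would have $P=Q=G=0$ with the same value of $U_\varphi$, and the argument would apply again. Along the curve $m=0$ and $\lambda\rho=F$. Equations \eqref{eq:K0} and \eqref{eq:bounds} give
\begin{equation}
\frac{\dd h}{\dd t}=-n\rho-uh\frac{\dd y}{\dd t}\le-\frac1{\lambda M^3}+\frac{M\bar h(t)}{\sqrt\lambda}.
\end{equation}
This contradicts the conclusions $h\ge0$ and $\bar h\to0$ of Lemma~\ref{lem:decay}.

\subsection{Conclusion of the proof}
The zero set of $P$ on each circle is open and closed. If $P$ has a zero, it therefore vanishes on the whole circle, with the same type at every point. Type II is excluded by Eq.~\eqref{eq:nG}. So $\rho=0$ on that circle, and Lemma~\ref{lem:sum} gives $h=Q=u=0$ there. Case 2 would require $Q'\ne0$, so $U_\varphi=0$ as well.

The scalar thus has the Cauchy data of a constant solution of the wave equation \eqref{eq:wave}. By uniqueness for that equation on the given smooth metric, $\varphi$ is constant for all $t$. Then $P\equiv0$, and the same reasoning gives $h=u=0$ at all times. \qed

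\section{Derivation of the transport equation}\label{app:transport}
Let $\lambda\ge0$ and $P\ne0$. Put $T=\partial_y-vD$ and $Y=hv-u$. We have
\begin{equation}
\rho=\pi_0+\zeta,\qquad m=\pi_0v,\qquad \sigma=\pi_0v^2-\zeta.
\end{equation}
Equation \eqref{eq:K2} gives $T\ln F=2zY$, and $DQ=P'+uP$ gives
\begin{equation}
T\ln|P|=Dv-u.\label{eq:T1}
\end{equation}
Hence $T\pi_0=2\pi_0(Dv-u-zY)$. In the two identities \eqref{eq:K1}, derivatives of $\pi_0$ appear only through $T\pi_0$. Substituting, we obtain
\begin{align}
\zeta'&=-\pi_0(Dv+hv-2zY)-2u\zeta,\label{eq:T2}\\
D\zeta&=-\pi_0(v'-uv-2zvY+2h)-2h\zeta.\label{eq:T3}
\end{align}

Now let $\lambda>0$ and put $\chi=\lambda\pi_0/F>0$. The first two relations in \eqref{eq:conic} combine into
\begin{equation}
\chi(1+2\omega)=2z(1-z).\label{eq:chi}
\end{equation}
With $\xi_0=Dv-hv$ and $\xi_1=v'-uv$, Eqs.~\eqref{eq:T1}--\eqref{eq:chi} give
\begin{align}
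T\ln\chi&=2\xi_0+2(1-2z)Y,\\
Tv&=\xi_1-v\xi_0-vY,\\
Tz&=-\chi\left[\xi_0-v\xi_1-(1+4\omega)Y\right].
\end{align}
Apply $T$ to Eq.~\eqref{eq:chi}, multiply by $(1+2\omega)/(2\chi)$, and use Eq.~\eqref{eq:chi} once more:
\begin{equation}
\tfrac12(1+2\omega)^2\,T\ln\chi-2zv(1+2\omega)\,Tv=(1-2z-2z\omega)\frac{Tz}{\chi}.
\end{equation}
Insert the three expressions above and use $zv^2=z-\omega$. Collecting the coefficients of $\xi_0$, $\xi_1$ and $Y$ gives
\begin{equation}
2(1+\omega+z\omega)\,\xi_0-(1+2z\omega)\,v\xi_1+2(z-\omega+3z\omega)\,Y=0.
\end{equation}
This is $\xi_0-\theta v\xi_1+gY=0$, which is Eq.~\eqref{eq:burgers}.

For $|v|\le1$, Lemma~\ref{lem:sum} gives $0\le\omega\le z$, and Eq.~\eqref{eq:chi} then gives $0<z<1$. Hence $\frac14\le\theta\le\frac12$ and
\begin{equation}
0\le g\le\frac{z(1+3\omega)}{1+\omega}\le2z\le2\lambda M^2\rho.
\end{equation}
This proves Lemma~\ref{lem:transport}. \qed

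\end{document}
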